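# Weak-type and L log L estimates for singular transport equations with large rough coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klainerman and Rodnianski proved an $L^1$ estimate with one logarithmic loss for $\partial_tu-aMu=g$ in the plane, when $a$ is small and $M$ has a smooth symbol. We prove a weak type $(1,1)$ estimate with no loss, and an $L\log L\to L^1$ estimate with no spatial weight. Both hold for large coefficients, in every dimension, for every convolution Calderón–Zygmund operator, and with the supremum in time inside the norm. The regularity required of $a$ is lowered to thresholds that we show are sharp. For bounded coefficients we give a necessary and sufficient condition for the weak-type estimate.

## 1. Introduction

We study
$$\partial_tu-a(t,x)Mu=g,\qquad u(0)=f,\qquad (t,x)\in[0,1]\times\mathbb R^d,\tag{1}$$
where $M$ is a Calderón–Zygmund operator.

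### Previous results

Klainerman and Rodnianski [KR] take $d=2$, $f=0$, and a Fourier multiplier $M$ whose symbol satisfies $|\partial^\alpha m(\xi)|\lesssim(1+|\xi|)^{-|\alpha|}$. They assume that $a=\partial_tb+c$, where
$$a,\ \partial_tb\in L^2_tH^1,\qquad b\in L^2_tH^2,\qquad c\in L^1_tB^1_{2,1},$$
and that all these norms are **sufficiently small**. They prove
$$\sup_t\|u(t)\|_1\lesssim 1+\|g\|_{L^1_{t,x}}\log\big(2+\|\langle x\rangle^3g\|_{L^\infty_{t,x}}\big).\tag{2}$$
As they explain, such estimates are easy when $a$ is a pointwise multiplier of the Hardy space (see [Sg, J]), but their coefficients need not be multipliers.

Elgindi [E] studied $\partial_tv=H(av)$, with $H$ the Hilbert transform. He obtained $L^p$ bounds of order $p$ for Dini continuous $a$, and growth $e^{cpt}$ for $a=1_{[0,1]}$. He left open whether the result of [KR] extends to the Hilbert transform. I know of no later improvement of (2).

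General composition theorems do not suffice: a product of two Calderón–Zygmund operators need not be of weak type $(1,1)$ [MOPV, Hu]. See [BB] for improved composition bounds under cancellation conditions.

### Notation

A *CZ operator* is an $L^2$-bounded operator whose off-diagonal kernel satisfies, for some $0<\delta<1$, the bounds $|K(x,y)|\lesssim|x-y|^{-d}$ and
$$|K(x,y)-K(x,y')|+|K(y,x)-K(y',x)|\lesssim\frac{|y-y'|^\delta}{|x-y|^{d+\delta}}\qquad(2|y-y'|\le|x-y|).$$
Let $L^2_0$ denote the compactly supported $L^2$ functions of mean zero. We call $M$ *cancellative* if $\int Mv=0$ for all $v\in L^2_0$. Every convolution CZ operator is cancellative. We call $M$ *local* if $|K(x,y)|\lesssim|x-y|^{-d-\delta}$ for $|x-y|\ge1$. The operators in [KR] have both properties.

Fix $0\le\varphi\in C_c^\infty(B(0,1))$ with integral $1$. Put $\varphi_r=r^{-d}\varphi(\cdot/r)$ and $v^+=\sup_{r>0}|\varphi_r*v|$. The Hardy and weak Hardy quasi-norms are
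$$\|v\|_{\mathcal H^p}=\|v^+\|_p,\qquad \|v\|_{\mathcal H^{1,\infty}}=\|v^+\|_{1,\infty}\ge\|v\|_{1,\infty}.$$
The local Hardy norm is $\|v\|_{h^1}=\|\sup_{r<1}|\varphi_r*v|\|_1$. The Luxemburg norm for $\Phi(s)=s\log(2+s)$ is written $\|\cdot\|_{L\log L}$. We put $\|v\|_{\mathcal L}=\sum_Q\|v1_Q\|_{L\log L}$, summing over unit lattice cubes.

We assume qualitatively that $f\in L^1\cap L^2$ and $g\in L^1_t(L^1\cap L^2)$, and set
$$G(t)=f+\int_0^tg,\qquad F=|f|+\int_0^1|g|\,dt,\qquad u^*=\sup_t|u(t)|.$$
Pointwise suprema in time may be taken over rational times.

The $q$-variation of a path $A$ in a space $Y$ is
$$[A]_{q,Y}=\sup_{t_0<\dots<t_n}\Big(\sum_j\|A(t_{j+1})-A(t_j)\|_Y^q\Big)^{1/q}.$$
Let $V^q(Y)$ be the class of continuous paths for which it is finite. With $A(t)=\int_0^ta$, equation (1) reads
$$u(t)=G(t)+\int_0^tdA(s)\,Mu(s).$$
For $A\in V^q(L^\infty)$ with $q<2$, this is a Young integral equation in $L^2$, with a unique solution (Lemma 2). For $a\in L^1_tL^\infty$ this is the usual solution.

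### New results

**Theorem A.** Let $M$ be a cancellative CZ operator on $\mathbb R^d$, $d\ge1$. Let $a=\partial_tb+c$, where
$$b\in L^2_tH^{s_0},\quad\partial_tb\in L^2_tH^{s_1},\quad s_0+s_1>d,\qquad c\in L^1_tB^{d/p}_{p,1},\quad 1\le p<\infty.$$
Then
$$\|u^*\|_{1,\infty}+\sup_t\|u(t)\|_{\mathcal H^{1,\infty}}\le C\|F\|_1,\tag{3}$$
$$\|u^*\|_1\le C\|F\|_{L\log L}\le C\Big(1+\int F\log(2+F)\Big).\tag{4}$$
The constant depends only on $M$, the exponents, and the three norms, which may be arbitrarily large.

The case $d=p=2$, $(s_0,s_1)=(2,1)$ of (4) contains (2). It removes the smallness assumption, the hypothesis $a\in L^2_tH^1$, the weight $\langle x\rangle^3$, and the smoothness of the symbol at the origin. Moreover, $\partial_tb\in L^2_tH^1$ can be weakened to $\partial_tb\in L^2_tH^\varepsilon$. Estimate (3) has no logarithmic loss. Taking $M=H$ answers Elgindi's question; Remark 3 treats his form of the equation.

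Theorem A follows from a more general statement. Let $X$ be a normed algebra of functions that contains the constants and embeds continuously in $L^\infty$. Call $X$ *admissible* for $M$ if each $\beta\in X$ has a companion $\beta^\sharp\in X$ with
$$\|\beta^\sharp\|_X\lesssim\|\beta\|_X,\qquad\int\beta\,Mv=\int\beta^\sharp v\quad(v\in L^2_0).\tag{5}$$
In other words, the transpose $M^\top$ acts boundedly on $X$, modulo constants. Let $\mathfrak m$ be the space of bounded pointwise multipliers of $h^1$, normed by $\|c\|_\infty+\|c\|_{h^1\to h^1}$.

**Theorem B.** Let $M$ be a CZ operator, let $X$ be admissible, and let $1\le q<2$.

(a) If $A\in V^q(X)$, then (3) holds with constant $C\exp(C[A]_{q,X}^q)$.

(b) If also $A\in V^q(L^p)$ for some $2\le p<\infty$, then (4) holds with constant $C(1+[A]_{q,L^p})\exp(C[A]_{q,X}^q)$.

(c) If $M$ is local and $A\in V^q(X+\mathfrak m)$, then
$$\|u^*\|_1+\sup_t\|u(t)\|_{h^1}\le C\exp\big(C[A]_{q,X+\mathfrak m}^q\big)\|F\|_{\mathcal L}.$$

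Part (c) covers sums of the Klainerman–Rodnianski coefficients and the classical Hardy multipliers. Section 5 gives further admissible algebras, including one that allows jump discontinuities.

Our next result assumes no regularity of $a$. A *bump* is a function $\phi$ that, for some $r>0$, vanishes outside a ball of radius $r$ and satisfies $|\phi(x)-\phi(y)|\le(|x-y|/r)^\delta$. Let $U(t,s)$ be the propagator of (1).

**Theorem C.** Let $M$ be any CZ operator, and suppose that $\alpha=\|a\|_{L^1_tL^\infty}<\infty$. Put
$$\mathcal T=\sup_{s\le t}\ \sup_{\phi\text{ bump}}\|U(t,s)^\top\phi\|_\infty .$$
Then (3) holds for all data if and only if $\mathcal T<\infty$. Its best constant lies between $C^{-1}\mathcal T$ and $Ce^{C\alpha}\mathcal T$. If $\mathcal T<\infty$ and $a\in L^1_tL^p$ for some $p<\infty$, then (4) also holds.

Finally, the thresholds are sharp even for the weaker estimate (2), and even for small coefficients. We say that (2) *fails* for a norm on coefficients if, for every $\varepsilon>0$, it holds with no uniform constant over smooth, spatially compactly supported, complex-valued $a$ and $g$ with $a$ of norm at most $\varepsilon$.

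**Theorem D.** Let $d=2$. For $M=\partial_1\partial_2(1-\Delta)^{-1}$, estimate (2) fails for each of the following norms.

1. $\sup_t\|a(t)\|_{B^{2/p}_{p,r}\cap L^\infty}$, where $1\le p,r\le\infty$ and either $r>1$ or $p=\infty$.
2. $\sup_t\|a(t)\|_{C^\mu}$, where $\mu$ is a concave modulus of continuity with $\limsup_{r\to0}\mu(r)\log(1/r)=\infty$.
3. $\|A\|_{C^{1/2}_tY}$, for any normed space $Y\supset C_c^\infty$. In particular, Theorem B is false for $q=2$.

For $M=I$ and $a=\partial_tb$, it fails for

4. $\|b\|_{L^2_tH^{s_0}}+\|\partial_tb\|_{L^2_tH^{s_1}}$, where $s_0\ge s_1$ and $s_0+s_1=2$.

The proof in [KR] estimates each term of the Dyson series by frequency decomposition. We instead construct one quasi-norm in which both $M$ and multiplication by $a$ are bounded. The construction uses, at the endpoint, the bilinear expression $\beta Mv-vM^\top\beta$ of Coifman, Rochberg and Weiss [CRW]. Theorem C is in the spirit of the bump-function form of the $T(1)$ theorem [St, Ch. VII]. It is proved by a Calderón–Zygmund decomposition of the evolution.

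## 2. Standard facts

All inequalities in this section are for $v\in L^2$.

**(H1) Atoms and molecules** [TW; St, Ch. III]. Let $T$ be bounded on $L^2$. Suppose that
$$|Tv(x)|\lesssim\|v\|_1\,r^\delta|x-z|^{-d-\delta}$$
whenever $v\in L^2_0$ is supported in $B(z,r)$ and $|x-z|\ge2r$. Then $\|Tv\|_p\lesssim\|v\|_{\mathcal H^p}$ for $d/(d+\delta)<p\le1$. If also $\int Tv=0$ for all $v\in L^2_0$, then $T$ maps atoms to molecules, and $\|Tv\|_{\mathcal H^p}\lesssim\|v\|_{\mathcal H^p}$.

**(H2) Interpolation** [FRS; see also He]. If $0<p<1$ and $1=(1-\theta)/p+\theta/2$, then $(\mathcal H^p,L^2)_{\theta,\infty}=\mathcal H^{1,\infty}$.

Thus an operator as in (H1) maps $\mathcal H^{1,\infty}$ to $L^{1,\infty}$. Under the cancellation hypothesis it maps $\mathcal H^{1,\infty}$ to itself. We also obtain
$$\|v\|_\flat:=\sup_{\phi\text{ bump}}\Big|\int v\phi\Big|\lesssim\|v\|_{\mathcal H^{1,\infty}}.\tag{6}$$
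Indeed, by scaling it suffices to consider bumps with $r=1$. These are uniformly bounded functionals on both $\mathcal H^{d/(d+\delta)}$ and $L^2$.

**(H3) The local Hardy space** [G]. Put $\|v\|_{\ell^1L^2}=\sum_Q\|v\|_{L^2(Q)}$, summing over unit lattice cubes. Every $v\in h^1$ splits as $v_1+v_2$ with
$$\|v_1\|_{\mathcal H^1}+\|v_2\|_{\ell^1L^2}\lesssim\|v\|_{h^1}.$$
The $L\log L$ maximal inequality gives $\|v\|_{h^1}\lesssim\|v\|_{\mathcal L}\lesssim\|v\|_{\ell^1L^2}$.

A *gauge* is an absolutely homogeneous, lower semicontinuous map $\|\cdot\|_Z:L^2\to[0,\infty]$ such that, for each $0<r<1$ and all finite sums,
$$\Big\|\sum_j v_j\Big\|_Z^r\le C_r\sum_j\|v_j\|_Z^r.\tag{7}$$
The norms of $L^2$ and $h^1$ are gauges. So are the quasi-norms of $L^{1,\infty}$ and $\mathcal H^{1,\infty}$. This follows from Fatou's lemma and Kolmogorov's equivalence
$$\|v\|_{1,\infty}\approx_r\sup_{0<|S|<\infty}|S|^{1-1/r}\|v\|_{L^r(S)}.$$

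## 3. An invariant quasi-norm

**Lemma 1.** Let $X$ be admissible for $M$. Let $E=\mathcal H^{1,\infty}$; if $M$ is local, we also allow $E=h^1$. Define
$$\|v\|_Z=\sup_{\|\beta\|_X\le1}\|\beta v\|_E .$$
Then $Z$ is a gauge, and
$$\|v\|_E\lesssim\|v\|_Z,\qquad\|av\|_Z\lesssim\|a\|_X\|v\|_Z,\qquad\|Mv\|_Z\lesssim\|v\|_Z.$$
If $E=\mathcal H^{1,\infty}$, then $\|v\|_Z\lesssim\|v\|_1$. If $E=h^1$, then $\|v\|_Z\lesssim\|v\|_{\mathcal L}$ and $\|cv\|_Z\le\|c\|_{\mathfrak m}\|v\|_Z$.

*Proof.* Everything except the bound for $M$ follows from the definition, the maximal inequalities, and the fact that $X\subset L^\infty$ is an algebra containing $1$.

For $\|\beta\|_X\le1$, set
$$\Gamma_\beta v=\beta Mv-\beta^\sharp v.$$
This operator is bounded on $L^2$, uniformly in $\beta$. Off the support of $v$ it equals $\beta Mv$, so it has the decay required in (H1). By (5), $\int\Gamma_\beta v=0$ for $v\in L^2_0$. By (H1) and (H2), $\Gamma_\beta$ is therefore uniformly bounded on $\mathcal H^1$ and on $\mathcal H^{1,\infty}$.

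If $M$ is local, then for unit cubes $Q,Q'$ we have
$$\|\Gamma_\beta(1_Qv)\|_{L^2(Q')}\lesssim(1+\operatorname{dist}(Q,Q'))^{-d-\delta}\|v\|_{L^2(Q)}.$$
So $\Gamma_\beta$ is bounded on $\ell^1L^2$, and hence on $h^1$ by (H3).

In either case,
$$\|\beta Mv\|_E\lesssim\|\Gamma_\beta v\|_E+\|\beta^\sharp v\|_E\lesssim\|v\|_E+\|v\|_Z\lesssim\|v\|_Z.$$
Take the supremum over $\beta$. ∎

## 4. Time integration and the proof of Theorem B

Fix $1\le q<2$. A *control* is a continuous superadditive function $\omega(s,t)\ge0$, defined for $s\le t$, with $\omega(t,t)=0$. If $A\in V^q(Y)$, the $q$th power of its $q$-variation on $[s,t]$ is a control [FV, Ch. 5].

For a path $w$ on an interval $I$, put
$$N_Z(w;I)=\sup_I\|w\|_Z+[w|_I]_{2,Z}.$$
We omit $I$ when $I=[0,1]$. The integrals below exist as $L^2$ limits of Riemann sums, by Young's theorem [Y]. We check that Young's point-removal argument works for gauges, and with a supremum inside the norm.

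**Lemma 2.** Let $\omega$ be a control.

(i) Let $Z$ be a gauge. Let $L(t)$ be bounded operators on $L^2$ such that
$$\|(L(t)-L(s))v\|\le\omega(s,t)^{1/q}\|v\|$$
both in $L^2$ and in $Z$. For $G\in V^2(L^2)$, the equation $u(t)=G(t)+\int_0^tdL\,u$ has a unique solution in $V^2(L^2)$, and
$$N_Z(u)\le Ce^{C\omega(0,1)}N_Z(G).$$

(ii) Let $A\in V^q(L^\infty)$, and put $O_{s,t}=\sup_{s\le\tau\le t}|A(\tau)-A(s)|$. Let $E$ be $L^1$ or $L^{1,\infty}$. Suppose that $\|O_{s,t}v\|_E\le\omega(s,t)^{1/q}\|v\|_W$ for some quasi-norm $W$. Then, for $w\in V^2(L^2)$,
$$\Big\|\sup_t\Big|\int_0^tdA\,w\Big|\Big\|_E\le C\omega(0,1)^{1/q}N_W(w).$$

*Proof.* Put $\gamma=1/q+1/2>1$, and choose $r<1$ with $r\gamma>1$.

(i) Consider a Riemann sum $\sum_j(L(t_{j+1})-L(t_j))w(t_j)$ for a partition of $I=[s,t]$ with $n\ge1$ interior points. Deleting $t_j$ changes it by
$$(L(t_{j+1})-L(t_j))\,(w(t_j)-w(t_{j-1})).$$
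We have $\sum_j\omega(t_j,t_{j+1})\le\omega(s,t)$ and $\sum_j\|w(t_j)-w(t_{j-1})\|_Z^2\le N_Z(w;I)^2$. Hence some interior point satisfies
$$\omega(t_j,t_{j+1})^{1/q}\,\|w(t_j)-w(t_{j-1})\|_Z\le(2/n)^\gamma\,\omega(s,t)^{1/q}N_Z(w;I).\tag{8}$$
Delete such points one at a time. By (7), the convergence of $\sum n^{-r\gamma}$, and lower semicontinuity,
$$\Big\|\int_s^tdL\,w\Big\|_Z\le C\omega(s,t)^{1/q}N_Z(w;I).$$
Put $Jw(\tau)=\int_s^\tau dL\,w$. Applying the last bound on subintervals and using $2/q\ge1$, we get
$$N_Z(Jw;I)\le C_0\,\omega(s,t)^{1/q}N_Z(w;I).$$
The same holds with $L^2$ in place of $Z$.

Divide $[0,1]$ into $O(1+\omega(0,1))$ intervals on which $C_0\omega^{1/q}\le1/2$. On each such interval $I=[s,t]$, the unique solution is the series
$$u=\sum_{n\ge0}J^n\big(u(s)+G-G(s)\big),$$
which converges in $V^2(L^2)$. By (7), Minkowski's inequality in $\ell^{2/r}$, and lower semicontinuity,
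$$N_Z(u;I)\le C\big(\|u(s)\|_Z+N_Z(G)\big).$$
Iterate over the intervals. In any partition of $[0,1]$, only $O(1+\omega(0,1))$ increments cross a junction, and each is at most $C\sup\|u\|_Z$. This proves (i).

(ii) Use the sums $S(\tau)=\sum_j(A(\tau\wedge t_{j+1})-A(\tau\wedge t_j))w(t_j)$. Deleting $t_j$ changes $S(\tau)$ pointwise, for every $\tau$, by at most
$$O_{t_j,t_{j+1}}\,|w(t_j)-w(t_{j-1})|.$$
Choose points as in (8), with $W$ in place of $Z$. This gives the stated bound for $\|\sup_\tau|S(\tau)|\|_E$. Pass to the limit by Fatou's lemma, first for finitely many $\tau$ and then for all rational $\tau$. ∎

### Proof of Theorem B

We apply Lemma 2 with $L(t)=A(t)M$. Implicit constants here include the exponential factor in the theorem. The increments $\Delta_jG$ along any partition satisfy $\sum_j|\Delta_jG|\le F$. Therefore
$$N_{L^1}(G)\le2\|F\|_1,\qquad N_{L^2}(G)\le2\|F\|_2.$$

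**(a)** Take $Z$ from Lemma 1 with $E=\mathcal H^{1,\infty}$. Lemma 2(i) gives $N_Z(u)\lesssim\|F\|_1$ and $N_{L^2}(u)\lesssim\|F\|_2$. This bounds the second term of (3). Since $M$ is bounded in $Z$ and in $L^2$, it also gives
$$N_{L^{1,\infty}}(Mu)\lesssim\|F\|_1,\qquad N_{L^2}(Mu)\lesssim\|F\|_2.\tag{9}$$
Now $u^*\le F+\sup_t|\int_0^tdA\,Mu|$. Lemma 2(ii), with $E=W=L^{1,\infty}$, completes the proof of (3).

**(b)** Let $\omega$ be the $q$-variation control of $A$ in $L^p\cap L^\infty$. Bisect $[s,t]$ repeatedly, so that each of the $2^n$ intervals of generation $n$ has control at most $2^{-n}\omega(s,t)$. Pointwise, $O_{s,t}$ is at most the sum over $n$ of the largest increment of $A$ in generation $n$. Since $p>q$,
$$\|O_{s,t}\|_p\le\sum_{n\ge0}2^{n/p}\big(2^{-n}\omega(s,t)\big)^{1/q}\le C\omega(s,t)^{1/q}.$$
Lemma 2(ii) therefore applies with $E=L^1$ and $W=L^1+L^{p'}$. It gives
$$\|u^*\|_1\lesssim\|F\|_1+(1+[A]_{q,L^p})\,N_{L^1+L^{p'}}(Mu).\tag{10}$$

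For each integer $k\ge0$,
$$\|v\|_{L^1+L^{p'}}\le C_p\big((k+1)\|v\|_{1,\infty}+2^{-k}\|v\|_2\big).\tag{11}$$
To see this, split the decreasing rearrangement of $v$ at $4^{-k}$ and at $1$. Estimate the first two pieces in $L^1$ and the last in $L^{p'}$.

We now sum over level sets, as in Yano's extrapolation argument. Normalize so that $\|F\|_{L\log L}=1$. Let $S_0=\{F\le1\}$ and $S_k=\{2^{k-1}<F\le2^k\}$ for $k\ge1$. Let $u_k$ be the solution with data $(f1_{S_k},g1_{S_k})$. Then $u=\sum u_k$ in $L^2$, and $\|F1_{S_k}\|_2\le C2^{k/2}$. By (9)–(11),
$$\|u^*\|_1\le\sum_k\|u_k^*\|_1\lesssim(1+[A]_{q,L^p})\sum_k\Big((k+1)\int_{S_k}F+2^{-k/2}\Big)\lesssim1+[A]_{q,L^p}.$$

**(c)** We first show that $N_{\mathcal L}(G)\le2\|F\|_{\mathcal L}$. Fix a unit cube $Q$, and normalize so that $\|F1_Q\|_{L\log L}=1$. Put $n_j=\|1_Q\Delta_jG\|_{L\log L}\le1$. The function $\Phi$ is superadditive, and $\Phi(\lambda s)\le\lambda^2\Phi(s)$ for $\lambda\ge1$. Hence
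$$\sum_jn_j^2\le\sum_j\int_Q\Phi(|\Delta_jG|)\le\int_Q\Phi(F)=1.$$
Minkowski's inequality for the sum over $Q$ gives the claim.

Take $Z$ from Lemma 1 with $E=h^1$. Lemma 2(i) gives
$$N_{h^1}(u)+N_{L^1}(Mu)\lesssim N_Z(u)\lesssim\|F\|_{\mathcal L}.$$
Conclude by Lemma 2(ii) with $E=W=L^1$. ∎

**Remark 3.** The proof applies componentwise to systems, provided $X$ is admissible for every entry of $M$.

Lemma 2(i) also applies to $L(t)=MA(t)$. So under the hypotheses of (a), solutions of $\partial_tv=M(av)+g$ satisfy $\|v(t)\|_{1,\infty}\lesssim\|F\|_1$. By (11) and the same summation, they satisfy $\|v(t)\|_{L^1+L^2}\lesssim\|F\|_{L\log L}$.

If $a\in L^1_tX$ and $X$ is admissible for both $M$ and $M^\top$, then Marcinkiewicz interpolation and duality show that the propagators of both equations have $L^p$ norm $O(\max(p,p'))$.

## 5. Admissible algebras and the proof of Theorem A

Define
$$o_k(\beta,x)=\inf_{z\in\mathbb C}\Big(2^{-kd}\int_{B(x,2^k)}|\beta-z|^2\Big)^{1/2},\qquad\langle\!\langle\beta\rangle\!\rangle=\sup_x\sum_{k\in\mathbb Z}o_k(\beta,x).$$
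Let $\mathcal D$ be the space with norm $\|\beta\|_\infty+\langle\!\langle\beta\rangle\!\rangle$. In contrast with the Dini condition, the supremum in $x$ is outside the sum over scales.

**Lemma 4.** The space $\mathcal D$ is admissible for every cancellative CZ operator, and $B^{d/p}_{p,1}\subset\mathcal D$ continuously for $1\le p<\infty$.

*Proof.* The space is an algebra, because
$$o_k(\beta\beta')\lesssim\|\beta\|_\infty o_k(\beta')+\|\beta'\|_\infty o_k(\beta).$$

Let $\beta\in\mathcal D$, and let $h$ represent $M^\top\beta\in BMO$. Fix $B=B(x,2^k)$, and write $\beta_{2B}$ for the average of $\beta$ over $2B$. Since $M$ is cancellative, we may replace $\beta$ by $\beta-\beta_{2B}$. Use $L^2$ boundedness for the part on $2B$, and kernel regularity for the rest. This gives
$$o_k(h,x)\lesssim o_{k+1}(\beta,x)+\sum_{j\ge2}\frac{2^{-j\delta}}{|2^jB|}\int_{2^jB}|\beta-\beta_{2B}|\lesssim\sum_{j\ge1}2^{-j\delta}o_{k+j}(\beta,x).$$
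Hence $\langle\!\langle h\rangle\!\rangle\lesssim\langle\!\langle\beta\rangle\!\rangle$.

The sequence of averages $k\mapsto h_{B(x,2^k)}$ has total variation at most $C\langle\!\langle h\rangle\!\rangle$. As $k\to-\infty$, it tends to $h(x)$ for almost every $x$. As $k\to+\infty$, it has a limit $h_\infty$. This limit does not depend on $x$, because $B(x',2^k)\subset B(x,2^{k+1})$ for large $k$, and $o_{k+1}(h,x)\to0$. Thus $\beta^\sharp=h-h_\infty$ satisfies $\|\beta^\sharp\|_{\mathcal D}\lesssim\|\beta\|_{\mathcal D}$.

For the embedding we may assume $p\ge2$, since the spaces $B^{d/p}_{p,1}$ increase with $p$. Let $\beta_j$, $j\ge0$, be the Littlewood–Paley pieces of $\beta$. Bernstein's and Hölder's inequalities give $\|\beta_j\|_\infty\lesssim2^{jd/p}\|\beta_j\|_p$ and
$$o_k(\beta_j,x)\lesssim2^{jd/p}\|\beta_j\|_p\min\big(2^{j+k},2^{-(j+k)d/p}\big).$$
Sum over $k$ and $j$. ∎

**Proof of Theorem A.** We may assume $p\ge2$, so that $B^{d/2}_{2,1}\subset B^{d/p}_{p,1}\subset\mathcal D\cap L^p$. The path $\int_0^tc$ belongs to $V^1(B^{d/p}_{p,1})$. By Theorem B, it suffices to show that $b-b(0)\in V^q(B^{d/2}_{2,1})$ for some $q<2$.

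Let $b_j$ be the Littlewood–Paley pieces of $b$. The hypothesis on $\partial_tb$ gives $[b_j]_{1,L^2}\lesssim2^{-js_1}$.

On $I=[s,t]$, let $h$ be $b_j$ minus its time average over $I$. By the fundamental theorem of calculus and Poincaré's inequality,
$$\sup_I\|h\|_2^2\le|I|^{-1}\|h\|_{L^2_IL^2}^2+2\|h\|_{L^2_IL^2}\|\partial_th\|_{L^2_IL^2}\le3\|b_j\|_{L^2_IL^2}\|\partial_tb_j\|_{L^2_IL^2}.$$
Summing over a partition by Cauchy–Schwarz gives $[b_j]_{2,L^2}\lesssim2^{-j(s_0+s_1)/2}$.

Define $q$ by $1/q=\eta+(1-\eta)/2$, with $0<\eta<1$. By Hölder's and Minkowski's inequalities,
$$[b]_{q,B^{d/2}_{2,1}}\le\sum_j2^{jd/2}[b_j]_{q,L^2}\lesssim\sum_j2^{j\left(\frac d2-\eta s_1-(1-\eta)\frac{s_0+s_1}2\right)}.$$
Since $s_0+s_1>d$, this converges for small $\eta$. The series $\sum_j(b_j-b_j(0))$ then converges uniformly in $B^{d/2}_{2,1}$, so the path is continuous. ∎

### Further coefficients covered by Theorem B

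* **The Wiener algebra.** If $M$ is a convolution CZ operator, then $\mathbb C+\mathcal FL^1$ is admissible, because the symbol of $M$ is bounded.

* **Jump discontinuities.** Let $M$ be an even, smooth, homogeneous CZ operator, such as $\partial_i\partial_j\Delta^{-1}$. Let $D$ be a bounded $C^{1+\epsilon}$ domain, $0<\epsilon<1$. The Main Lemma of [MOV] states that $\beta\mapsto M(\beta1_D)$ is bounded from $C^\epsilon(D)$ to both $C^\epsilon(D)$ and $C^\epsilon(\mathbb R^d\setminus\overline D)$. Also $M$ is bounded on $C^\epsilon(\mathbb R^d)\cap L^2$. By extending the exterior part of a function to $\mathbb R^d$, we see that
$$X=\mathbb C+\{\beta\in L^2:\ \beta\in C^\epsilon(D),\ \beta\in C^\epsilon(\mathbb R^d\setminus\overline D)\}$$
is admissible. In particular, (3) and (4) hold for $a=1_D$. This contrasts with Elgindi's example for the odd operator $H$.

* **Logarithmic continuity.** A bounded function $c$ with $|c(x)-c(y)|\lesssim1/\log(2+1/|x-y|)$ belongs to $\mathfrak m$, as is well known. Indeed, let $v$ be an $L^\infty$-normalized $h^1$ atom on a ball with center $z$. Then $cv=c(z)v+(c-c(z))v$, and the last term is bounded in $\mathcal L$. So the threshold in Theorem D(2) is attained.

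## 6. Proof of Theorem C

**Necessity.** Suppose that (3) holds with constant $C_1$, and let $s<t$. Take zero initial data and $g=\varepsilon^{-1}1_{[s,s+\varepsilon]}v$, with $v\in L^1\cap L^2$. As $\varepsilon\to0$, we have $u(t)\to U(t,s)v$ in $L^2$. By (6), $\|U(t,s)v\|_\flat\lesssim C_1\|v\|_1$. Duality gives $\mathcal T\lesssim C_1$; the case $s=t$ follows by continuity.

Sufficiency rests on the following lemma.

**Lemma 5.** Let $Q$ be a cube of side $\ell$. Put $\rho=\operatorname{dist}(\cdot,Q)$ and $w_Q=\min(1,\rho/\ell)^d$. For $v\in L^2\cap L^4$,
$$\|w_QMv\|_4\le C\|w_Qv\|_4+C|Q|^{-3/4}\|v\|_\flat .$$

*Proof.* Cover $\mathbb R^d\setminus\overline Q$ by Whitney balls $B_i=B(x_i,r_i)$, with $r_i=\rho(x_i)/8$, such that the balls $4B_i$ have bounded overlap. On $4B_i$ we have $w_Q\approx w_Q(x_i)$. Let $\eta_i$ be a standard smooth cutoff, equal to $1$ on $2B_i$ and supported in $4B_i$. Then
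$$\|M(\eta_iv)\|_4\lesssim\|v\|_{L^4(4B_i)}.$$
For $x\in B_i$, a smooth decomposition into annuli gives
$$K(x,\cdot)(1-\eta_i)=C\sum_{j\ge0}(2^jr_i)^{-d}\phi_j,$$
where the $\phi_j$ are bumps. Hence $|M((1-\eta_i)v)|\lesssim\rho^{-d}\|v\|_\flat$ on $B_i$. Multiply by $w_Q$ and sum the fourth powers over $i$. The lemma follows because
$$\|w_Q\rho^{-d}\|_{L^4(\mathbb R^d\setminus \overline Q)}\le\|\max(\ell,\rho)^{-d}\|_4\lesssim|Q|^{-3/4}.\qquad∎$$

**Sufficiency.** Assume $\mathcal T<\infty$. Taking $s=t$ shows that $\mathcal T\ge1$. Implicit constants now have the form $Ce^{C\alpha}$.

By approximation and Fatou's lemma, we may assume that the data are bounded, compactly supported, and constant in $x$ on the dyadic cubes of some fixed generation. Then all solutions below lie in $C_t(L^2\cap L^4)$, and all sums over cubes are finite.

Fix $\Lambda>0$, and put $\lambda=\Lambda/\mathcal T$. Let $\{Q\}$ be the maximal dyadic cubes on which the average of $F$ exceeds $\lambda$. Write $\ell_Q$ for their sides, $c_Q$ for their centers, and $\Omega$ for their union. Then
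$$\int_QF\le2^d\lambda|Q|,\qquad|\Omega|\le\|F\|_1/\lambda,\qquad F\le\lambda\ \text{ off }\Omega.$$
Let $u_Q$ solve (1) with data $(f1_Q,g1_Q)$.

*Step 1: $u_Q$ away from $Q$.* By Duhamel's formula and the definition of $\mathcal T$,
$$\|u_Q(t)\|_\flat\le\mathcal T\int_QF\le2^d\Lambda|Q|.\tag{12}$$
Since $w_Q$ vanishes on $Q$, we have $w_Qu_Q(t)=\int_0^ta\,w_QMu_Q$. Lemma 5 and Gronwall's inequality give
$$\|w_Qu_Q(t)\|_4+\|w_QMu_Q(t)\|_4\lesssim\Lambda|Q|^{1/4}.\tag{13}$$

*Step 2: the localization error.* Let $\chi_Q$ be a standard smooth cutoff, equal to $1$ on $2Q$ and supported in $3Q$. Put
$$R_Q=M(\chi_Qu_Q)-\chi_QMu_Q=(1-\chi_Q)Mu_Q-M((1-\chi_Q)u_Q).$$
Since $|1-\chi_Q|\le2^dw_Q$, estimate (13) gives $\|R_Q\|_4\lesssim\Lambda|Q|^{1/4}$.

Define
$$m_Q(t)=\frac1{|Q|}\int\chi_Qu_Q(t),\qquad z_Q=\chi_Qu_Q-m_Q1_Q.$$
By (12), $|m_Q|\lesssim\Lambda$. The function $z_Q$ has mean zero. If $h$ is Hölder continuous on $3Q$, then $\chi_Q(h-h(c_Q))$ equals $C\ell_Q^\delta[h]_{C^\delta(3Q)}$ times a bump. So (12) also gives
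$$\Big|\int z_Qh\Big|\lesssim\Lambda|Q|\,\ell_Q^\delta\,[h]_{C^\delta(3Q)}.$$
Let $Q^*=8\sqrt d\,Q$ and $\psi_Q(x)=(1+|x-c_Q|/\ell_Q)^{-d-\delta}$. For $x\notin Q^*$, take $h=K(x,\cdot)$ and $h=\varphi_r(x-\cdot)$. The latter vanishes on $3Q$ unless $r\gtrsim|x-c_Q|$. We obtain
$$|Mz_Q|+z_Q^+\lesssim\Lambda\psi_Q\qquad\text{off }Q^*.\tag{14}$$
The function $e_Q=R_Q-m_QM1_Q$ satisfies $\|e_Q\|_4\lesssim\Lambda|Q|^{1/4}$. Off $Q^*$ it equals $Mz_Q$.

*Step 3: summation.* Let $\mathcal M$ be the Hardy–Littlewood maximal operator. For $h\in L^2$, use Hölder's inequality on $Q^*$ and (14) outside it. This gives
$$\int(|e_Q|+\Lambda\psi_Q)|h|\lesssim\Lambda\int_Q\big(\mathcal M|h|^{4/3}\big)^{3/4}.$$
The cubes are disjoint, and $\mathcal M$ is bounded on $L^{3/2}$. Summing over $Q$ and using duality, we get
$$\Big\|\sum_Q(|e_Q|+\Lambda\psi_Q)\Big\|_2\lesssim\Lambda|\Omega|^{1/2}.\tag{15}$$
Also $\|\sum_Q m_Q1_Q\|_2\lesssim\Lambda|\Omega|^{1/2}$. Thus $R=\sum_QR_Q$ satisfies $\sup_t\|R(t)\|_2\lesssim\Lambda|\Omega|^{1/2}$.

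*Step 4: the good part.* The function $y=u-\sum_Q\chi_Qu_Q$ solves
$$y(t)=1_{\Omega^c}G(t)+\int_0^ta\,(My+R).$$
We have $\|F1_{\Omega^c}\|_2^2\le\lambda\|F\|_1$ and $\lambda\le\Lambda$. Gronwall's inequality bounds $\sup_t\|y(t)\|_2$. Inserting this bound in $y^*\le F1_{\Omega^c}+\int_0^1|a||My+R|$ gives
$$\|y^*\|_2^2\lesssim\Lambda^2\|F\|_1/\lambda.\tag{16}$$

The set $\bigcup Q^*$ has measure at most $C\|F\|_1/\lambda$. Outside it, $u^*=y^*$ and, by (14),
$$u(t)^+\lesssim\mathcal M\Big(y(t)+\sum_Qm_Q(t)1_Q\Big)+\Lambda\sum_Q\psi_Q.$$
By (15), (16) and Chebyshev's inequality,
$$|\{u^*>\Lambda\}|+|\{u(t)^+>\Lambda\}|\lesssim\|F\|_1/\lambda=\mathcal T\|F\|_1/\Lambda.$$
This is (3), with the stated constant.

Finally, suppose also that $a\in L^1_tL^p$. We may assume $p\ge2$. By (3) and (H2), $\|Mu(t)\|_{1,\infty}\lesssim\mathcal T\|F\|_1$. Gronwall's inequality gives $\|Mu(t)\|_2\lesssim\|F\|_2$. Moreover,
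$$\|u^*\|_1\le\|F\|_1+\int_0^1\|a\|_{L^p\cap L^\infty}\|Mu\|_{L^1+L^{p'}}\,dt.$$
Now (11) and the level-set summation from the proof of Theorem B(b) give (4). ∎

## 7. Proof of Theorem D

All coefficients below vanish for $t\le1/2$. We take zero initial data and $g=\theta(t)v(x)$, where $\theta\in C_c^\infty(0,1/2)$ has integral $1$. Thus $u(1/2)=v$. For $v=v_N:=\varphi_{2^{-N}}$, the right side of (2) is $O(N)$.

Fix a radial $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$.

The operator $M=\partial_1\partial_2(1-\Delta)^{-1}$ equals its transpose. It is principal-value convolution with a kernel $K$ that has mean zero on circles and satisfies
$$K(x)=\frac{x_1x_2}{\pi|x|^4}+O(1),\qquad|\nabla K(x)|\lesssim|x|^{-3}.$$

**A lower bound.** Choose a nonzero smooth $\psi\ge0$ with compact support in $\{1/2<|x|<1,\ x_1>0,\ x_2>0\}$. Put $\beta_N=\sum_{k=N}^{2N}\psi(2^k\cdot)$. We claim that, for large $N$,
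$$\|\chi M\beta_NMv_{3N}\|_1\gtrsim N^2.\tag{17}$$

Let $h(y)=\chi(2y)y_1y_2/|y|^2$. For small $|x|$, the region $|y|<2|x|$ contributes $O(1)$ to $Mh(x)$, by the cancellation of $K$ and the bound $|\nabla h(y)|\lesssim1/|y|$. In the remaining region we may replace $K(x-y)$ by $K(y)$, with total error $O(1)$. Hence
$$Mh(x)=\tfrac14\log(1/|x|)+O(1).$$
On the support of $\beta_N$,
$$Mv_{3N}(x)=K(x)+O(2^{-3N}|x|^{-3})\gtrsim|x|^{-2}.$$
Therefore $\int\beta_N\,Mv_{3N}\,Mh\gtrsim\sum_{k=N}^{2N}k\ge N^2$. Since $|h|\le1$ and $\chi h=h$, this proves (17).

**Extracting products.** Suppose that (2) holds whenever $\sup_t\|a(t)\|_Y\le\varepsilon$. Take
$$a=\sum_{j=1}^nz_j\theta_j(t)a_j(x),\qquad a_j\in C_c^\infty(B(0,2)),\quad z_j\in\mathbb C.$$
Here the $\theta_j$ are fixed smooth functions of integral $1$, supported in disjoint subintervals of $(1/2,1)$, with $\theta_n$ first and $\theta_1$ last. Then
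$$u(1)=e^{z_1a_1M}\cdots e^{z_na_nM}v.$$
For $v=v_{3N}$ this is an entire function of $z$ with values in $L^2(B(0,2))\subset L^1$. Cauchy's estimate for the coefficient of $z_1\cdots z_n$ gives
$$\|a_1M\cdots a_nMv_{3N}\|_1\lesssim_{n,\varepsilon}N\prod_j\|a_j\|_Y.\tag{18}$$
Taking $n=2$ and comparing with (17), we find that $\|\beta_N\|_Y\gtrsim N$.

**Part 1, $r>1$.** The Littlewood–Paley projections satisfy $2^{2j/p}\|P_j\psi(2^k\cdot)\|_p\lesssim2^{-|j-k|}$. Also $\|\beta_N\|_\infty\lesssim1$. Hence $\|\beta_N\|_Y\lesssim N^{1/r}$, a contradiction.

**Part 1, $Y=B^0_{\infty,1}$.** Put $e_\lambda=e^{i\lambda(x_1+x_2)}$. For $\beta\in C_c^\infty$,
$$\limsup_{\lambda\to\infty}\|e_{\pm\lambda}\beta\|_Y\lesssim\|\beta\|_\infty.$$
Indeed, the part of $\beta$ with frequencies $|\xi|\le\lambda/2$ is shifted into boundedly many dyadic blocks. The remainder tends to zero in $\mathcal FL^1\subset Y$.

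The symbol of $e_{-\lambda}Me_\lambda$ tends boundedly to $-1/2$ at every point. Therefore
$$\chi M(e_{-\lambda}\chi)M(e_\lambda\beta_N)Mv_{3N}\longrightarrow-\tfrac12\chi M\beta_NMv_{3N}\quad\text{in }L^2(B(0,2)).$$
By (18) with $n=3$, the limit has $L^1$ norm $O(N)$. This contradicts (17).

**Part 2.** We have $|\beta_N(x)-\beta_N(y)|\lesssim\min(1,4^N|x-y|)$. By concavity of $\mu$, this gives $\|\beta_N\|_{C^\mu}\lesssim1+1/\mu(4^{-N})$. That is $o(N)$ along a subsequence, a contradiction.

**Part 3.** Choose nonzero, nonnegative $v,a_2,a_1\in C_c^\infty$ supported very near $0$, $(\sigma,\sigma)$ and $(2\sigma,2\sigma)$ respectively, with $\sigma>0$ small. Where $a_1>0$, the commutator $[a_1M,a_2M]v$ equals $a_1Ma_2Mv$, which is positive. So this commutator is not zero.

For $1/2\le t\le1$, let
$$S_N(t)=\sum_{k=1}^N2^{-k/2}\sin(2\pi2^kt),\qquad C_N(t)=\sum_{k=1}^N2^{-k/2}\big(\cos(2\pi2^kt)-1\big),$$
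and extend both by zero. This is the classical lacunary example for the failure of Young integration at exponent $1/2$. The functions are bounded in $C^{1/2}$ uniformly in $N$, vanish at $t=1/2$ and $t=1$, and satisfy $\int C_N\,dS_N=\pi N/2$.

Take $A=z(S_Na_1+C_Na_2)$. If (2) held for smooth coefficients of small norm, then by mollifying in time it would hold for these $A$, for all $z$ in a disc independent of $N$. The coefficient of $z^2$ in $u(1)$ is
$$\frac{\pi N}2\,[a_1M,a_2M]v.$$
Cauchy's estimate would bound it in $L^1$ uniformly in $N$, which is impossible.

**Part 4.** Let $h_N=\varepsilon N^{-1/2}\sum_{k=1}^N\chi(2^k\cdot)$. Then $\|h_N\|_{H^1}\lesssim\varepsilon$, and $h_N=\varepsilon\sqrt N$ on the support of $v_N$. Choose $\zeta\in C_c^\infty(-1/2,1/2)$ with $\zeta(0)=1$, and put
$$b(t)=\chi\cdot\zeta\big((1-t)\langle D\rangle^{s_0-s_1}\big)h_N.$$
By Plancherel's theorem and $s_0+s_1=2$,
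$$\|b\|_{L^2_tH^{s_0}}+\|\partial_tb\|_{L^2_tH^{s_1}}\lesssim\|h_N\|_{H^1}\lesssim\varepsilon.$$
For $M=I$ we have $u(1)=e^{h_N}v_N$. Its $L^1$ norm is $e^{\varepsilon\sqrt N}$, which is not $O(N)$. ∎

## References

[BB] C. Benea, F. Bernicot, *Conservation de certaines propriétés à travers un contrôle épars d'un opérateur et applications au projecteur de Leray–Hopf*, arXiv:1703.00228.

[CRW] R. Coifman, R. Rochberg, G. Weiss, *Factorization theorems for Hardy spaces in several variables*, Ann. of Math. 103 (1976).

[E] T. M. Elgindi, *Sharp $L^p$ estimates for singular transport equations*, arXiv:1407.2286.

[FRS] C. Fefferman, N. Rivière, Y. Sagher, *Interpolation between $H^p$ spaces: the real method*, Trans. Amer. Math. Soc. 191 (1974).

[FV] P. Friz, N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge University Press, 2010.

[G] D. Goldberg, *A local version of real Hardy spaces*, Duke Math. J. 46 (1979).

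[He] D. He, *Square function characterization of weak Hardy spaces*, arXiv:1304.7398.

[Hu] G. Hu, *Weighted weak type endpoint estimates for the composition of Calderón–Zygmund operators*, arXiv:1806.00289.

[J] S. Janson, *On functions with conditions on the mean oscillation*, Ark. Mat. 14 (1976).

[KR] S. Klainerman, I. Rodnianski, *Sharp $L^1$ estimates for singular transport equations*, J. Eur. Math. Soc. 10 (2008), 477–505; arXiv:0704.3866.

[MOPV] J. Mateu, J. Orobitg, C. Pérez, J. Verdera, *New estimates for the maximal singular integral*, arXiv:0904.3379.

[MOV] J. Mateu, J. Orobitg, J. Verdera, *Extra cancellation of even Calderón–Zygmund operators and quasiconformal mappings*, arXiv:0802.1185.

[Sg] D. Stegenga, *Bounded Toeplitz operators on $H^1$ and applications of the duality between $H^1$ and the functions of bounded mean oscillation*, Amer. J. Math. 98 (1976).

[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

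[TW] M. Taibleson, G. Weiss, *The molecular characterization of certain Hardy spaces*, Astérisque 77 (1980).

[Y] L. C. Young, *An inequality of the Hölder type, connected with Stieltjes integration*, Acta Math. 67 (1936).
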